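# Rational homotopy types of 2-connected manifolds with nonnegative curvature

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

A basic question about closed Riemannian manifolds of nonnegative sectional curvature is how much their topology can vary in a fixed dimension. By Gromov's theorem ([Gr]), the Betti numbers of a closed $n$-manifold with $Sec\ge -1$ and diameter at most $D$ are bounded in terms of $n$ and $D$. This led Grove ([Gro], 5.7) to ask whether the simply connected manifolds in this class fall into finitely many rational homotopy types.

The first counterexamples are due to Fang and Rong ([FR]). Totaro ([To1]) found nonnegatively curved ones in dimension six, and Dessai ([De]) and Herrmann ([He]) found nonnegatively curved families with pairwise distinct complex cohomology rings. All of these have infinite second homotopy group. Two finiteness theorems suggest that this might be the only source of such families. In each dimension there are only finitely many 2-connected biquotients ([To2]), and only finitely many 2-connected manifolds with given two-sided curvature bounds and diameter bound ([PT]).

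Infinitely many *integral* homotopy types of 2-connected manifolds with $Sec\ge0$ do occur in dimension seven ([GZ], [GKS]), even with positive curvature ([GQT]). Rationally, however, each of these manifolds is $S^7$ or $S^3\times S^4$. As far as we know, Grove's question has remained open for 2-connected manifolds of nonnegative curvature. The difficulty lies in the bound $Sec\ge 0$: for $Sec\geq-1$ one has all iterated linear sphere bundles at one's disposal ([FY]).

In this article we answer this case of the question in the negative. We use the cohomogeneity one manifolds of Grove and Ziller as fibers rather than as total spaces, and pass to quotients by free isometric actions. In this way their slopes, which in dimension seven are invisible to the rational homotopy type, become moduli of the cohomology ring.

**Theorem A** *For every $m\ge4$ there is a family of closed 3-connected $4m$-manifolds of nonnegative sectional curvature, indexed by $\mathbb N^{m-3}$, whose complex cohomology rings are pairwise non-isomorphic.*

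*In dimension 16 and in every dimension $n\ge19$ there are infinitely many rational homotopy types of closed 2-connected manifolds of nonnegative sectional curvature. For $n\neq 19$ the manifolds can be chosen 3-connected.*

These manifolds are iterated $S^4$-bundles, so their cohomology rings are rather special. If odd spheres are allowed as additional factors, then arbitrary systems of polynomial relations can be realized within a fixed dimension.

Let $f=(f_1,\dots,f_r)$ be homogeneous polynomials in $\mathbb Q[x_1,\dots,x_m]$ of degrees $d_1,\dots,d_r\ge2$ whose only common complex zero is the origin. Let $Z_f$ be the rational space with minimal model

$$\Lambda(x_1,\dots,x_m,y_1,\dots,y_r),\qquad |x_i|=4,\quad dx_i=0,\quad dy_j=f_j .$$

**Theorem B** *Given $m$ and $d_1,\dots,d_r$, there is a product $Y$ of odd-dimensional spheres with the following property. For every system $f$ of these degrees, $Z_f\times Y$ has the rational homotopy type of a closed 2-connected manifold of nonnegative sectional curvature.*

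Since $Y$ does not depend on $f$, neither does the dimension of the manifold. The subring of its rational cohomology generated in degree four is $\mathbb Q[x_1,\dots,x_m]/(f)$. Hence every finite-dimensional commutative graded $\mathbb Q$-algebra generated in degree four occurs as such a subring, in a dimension which depends only on the degrees of a presentation.

Totaro ([To1]) asked what substitute for Grove's question might be true. Under two-sided curvature bounds and a diameter bound there is one: all simply connected manifolds in the class are quotients of finitely many manifolds by free torus actions ([PT]). His own six-dimensional examples are torus quotients of the single manifold $(S^3)^3$. Our examples show that no statement of this form holds in nonnegative curvature, even rationally.

**Theorem C** *Fix $m\ge4$ and consider the $4m$-manifolds of Theorem A.*

1. *All but finitely many of them are not rationally homotopy equivalent to any simply connected biquotient.*
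2. *For every closed connected manifold $E$, at most one of them has the rational cohomology ring of a quotient of $E$ by a free torus action.*

We do not know the least dimension in which Theorem A holds. Our method also does not decide whether there are such families of 4-connected manifolds.

The paper is organized as follows. In section 2 we recall the bundles of Grove and Ziller and compute their equivariant characteristic classes. Section 3 contains the proof of Theorem A. In section 4 we prove an arithmetic lemma on the slopes and deduce Theorem B. Biquotients and torus quotients are treated in section 5.

Cohomology has rational coefficients unless stated otherwise.

## 2 Equivariant bundles over the four-sphere

Regard $S^3$ as the group of unit quaternions, and consider its subgroups

$$Q=\{\pm1,\pm i,\pm j,\pm k\},\qquad K_-=\{e^{i\theta}\}\cup j\{e^{i\theta}\},\qquad K_+=\{e^{j\theta}\}\cup i\{e^{j\theta}\}.$$

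Both $K_\pm/Q$ are circles. The group diagram $Q\subset\{K_-,K_+\}\subset S^3$ describes the cohomogeneity one action of $S^3$ on the unit sphere $S^4$ in the space of traceless symmetric $3\times3$ matrices ([GZ], section 3).

Call an integer *admissible* if it is congruent to $1$ modulo $4$. For admissible $p$ and $q$ there are homomorphisms

$$\phi^-_p:K_-\to S^3,\quad e^{i\theta}\mapsto e^{ip\theta},\ j\mapsto j,\qquad\qquad \phi^+_q:K_+\to S^3,\quad e^{j\theta}\mapsto e^{jq\theta},\ i\mapsto i.$$

Both restrict to the inclusion on $Q$. Given tuples $\mathbf p=(p_1,\dots,p_R)$ and $\mathbf q=(q_1,\dots,q_R)$ of admissible integers, embed $K_-$ and $K_+$ into $S^3\times(S^3)^R$ by

$$k\mapsto(k,\phi^-_{p_1}(k),\dots,\phi^-_{p_R}(k)),\qquad k\mapsto(k,\phi^+_{q_1}(k),\dots,\phi^+_{q_R}(k)).$$

These embeddings agree on $Q$. They therefore define a closed cohomogeneity one manifold $P(\mathbf p,\mathbf q)$ whose singular orbits have codimension two. Apart from O'Neill's formula, the following result is our only geometric input.

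**Theorem 2.1** ([GZ], Proposition 1.6 and Theorem E) *The group $(S^3)^R$ acts freely on $P(\mathbf p,\mathbf q)$. The quotient is $S^4$, on which the first factor $S^3$ acts as above. Moreover, $P(\mathbf p,\mathbf q)$ carries an $S^3\times(S^3)^R$-invariant metric of nonnegative sectional curvature.*

Let $z\in H^4(BS^3)$ be the class which restricts to $\tau^2$ on a maximal torus, where $\tau$ generates $H^2(BS^1;\mathbb Z)$. By the *class* of a principal $S^3$-bundle we mean the pullback of $z$. Thus a principal $(S^3)^R$-bundle has $R$ classes. Let $X:=ES^3\times_{S^3}S^4$ be the Borel construction.

**Lemma 2.2** *We have $H^*(X)=\mathbb Q[u,v]/(uv)$ with $|u|=|v|=4$, and $z$ pulls back to $u+v$ under $X\to BS^3$. The classes of the principal $(S^3)^R$-bundle $ES^3\times_{S^3}P(\mathbf p,\mathbf q)\to X$ are*

$$p_a^2\,u+q_a^2\,v,\qquad a=1,\dots,R.$$

**Proof.** Up to homotopy, $X$ is the double mapping cylinder of $BK_-\leftarrow BQ\to BK_+$. The group $Q$ is finite, and $K_\pm$ is an extension of a circle by an element which inverts it. Hence $H^*(BQ)=\mathbb Q$ and $H^*(BK_\pm)=\mathbb Q[\tau_\pm^2]$.

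By the Mayer–Vietoris sequence, $H^*(X)$ is the subring of $\mathbb Q[\tau_-^2]\times\mathbb Q[\tau_+^2]$ consisting of the pairs with equal constant terms. Put $u:=(\tau_-^2,0)$ and $v:=(0,\tau_+^2)$. This gives the ring structure, and $z$ restricts to $(\tau_-^2,\tau_+^2)=u+v$.

Over $BK_-$, the $a$-th principal $S^3$-bundle is induced by $\phi^-_{p_a}$. This homomorphism has degree $p_a$ on the circle, so the class is $p_a^2\tau_-^2$. In the same way the class over $BK_+$ is $q_a^2\tau_+^2$. ∎

We say that a principal bundle over a closed manifold is *nonnegatively curved* if its total space has an invariant metric with $Sec\ge0$. By O'Neill's formula, its base then has nonnegative curvature as well.

**Proposition 2.3** *Let $E\to B$ be a nonnegatively curved principal $S^3$-bundle with class $\eta$. Put*

$$B':=(E\times S^4)/S^3,\qquad E':=(E\times P(\mathbf p,\mathbf q))/S^3,$$

*where $S^3$ acts diagonally, on $P(\mathbf p,\mathbf q)$ through the first factor. Then:*

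1. *$B'$ is an $S^4$-bundle over $B$, and $E'\to B'$ is a nonnegatively curved principal $(S^3)^R$-bundle.*
2. *$H^*(B')=H^*(B)[u,v]/(uv,\ u+v-\eta)$. This is a free $H^*(B)$-module with basis $1$ and $w:=u-v$, and $w^2=\eta^2$.*
3. *The classes of $E'\to B'$ are $p_a^2u+q_a^2v$, for $a=1,\dots,R$.*

**Proof.** The diagonal action is free, isometric for the product metric, and commutes with $(S^3)^R$. So the first part follows from Theorem 2.1 and O'Neill's formula.

An equivariant map $E\to ES^3$ exhibits $B'\to B$ as a pullback of $X\to BS^3$. It also exhibits $E'\to B'$ as the pullback of the bundle in Lemma 2.2, which gives the third part.

The spectral sequence of $S^4\to X\to BS^3$ collapses for degree reasons. Since $u-v$ is not a multiple of $u+v$, it restricts to a generator of $H^4(S^4)$. The Leray–Hirsch theorem and the identity $(u-v)^2=(u+v)^2$ now give the second part. ∎

## 3 Towers of four-sphere bundles

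Fix $m\ge4$ and admissible integers $p_1,\dots,p_m>1$. Start with the principal bundle $E_0=S^3$ over a point $B_0$. For $k\ge1$, let $E_k\to B_k$ be obtained from $E_{k-1}\to B_{k-1}$ by Proposition 2.3, with $R=1$, $\mathbf p=(p_k)$ and $\mathbf q=(1)$.

Then $B_m$ is a closed $4m$-manifold of nonnegative sectional curvature. It is 3-connected, being an iterated $S^4$-bundle, and it does not depend on $p_m$. Put

$$t_k:=\frac{p_k^2-1}{p_k^2+1}\in(0,1),\qquad t:=(t_1,\dots,t_{m-1}).$$

**Proposition 3.1** *The ring $H^*(B_m)$ is isomorphic to*

$$A(t):=\mathbb Q[x_1,\dots,x_m]\big/\big(x_k^2-y_{k-1}^2:\ 1\le k\le m\big),\qquad y_k:=t_1x_1+\dots+t_kx_k,$$

*where $|x_k|=4$ and $y_0=0$. The square-free monomials in the $x_k$ form a basis.*

**Proof.** Let $\eta_k$ be the class of $E_k$, so that $\eta_0=0$. Let $w_k\in H^4(B_k)$ be the class $w$ from the $k$-th step. By Proposition 2.3, the square-free monomials in the $w_k$ form a basis of $H^*(B_m)$, and the relations are $w_k^2=\eta_{k-1}^2$. Furthermore,

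$$\eta_k=\alpha_k\eta_{k-1}+\beta_kw_k,\qquad\text{where}\quad\alpha_k=\tfrac12(p_k^2+1),\quad\beta_k=\tfrac12(p_k^2-1).$$

Put $x_k:=w_k/(\alpha_1\cdots\alpha_{k-1})$ and $y_k:=\eta_k/(\alpha_1\cdots\alpha_k)$. Then $x_k^2=y_{k-1}^2$ and $y_k=y_{k-1}+t_kx_k$. ∎

To distinguish these rings we single out classes by conditions on their squares. A similar device is used in section 3 of [To1].

**Proposition 3.2** *Let $t,t'\in(0,1)^{m-1}$ be rational. If the graded algebras $A(t)\otimes\mathbb C$ and $A(t')\otimes\mathbb C$ are isomorphic, then $t_k=t_k'$ for $3\le k\le m-1$.*

**Proof.** In $A(t)\otimes\mathbb C$, let $V_k$ be the span of $x_1,\dots,x_k$. The span $V_k^2$ of all products of two elements of $V_k$ has the basis $x_ix_j$ with $i<j\le k$. Thus $V_k^2=V_{k-1}^2\oplus V_{k-1}x_k$, and multiplication by $x_k$ is injective on $V_{k-1}$. With respect to this decomposition,

$$y_k^2=(1+t_k^2)\,y_{k-1}^2+2t_k\,y_{k-1}x_k.\tag{1}$$

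In particular,

$$y_k^2\notin V_{k-1}^2\qquad\text{for }k\ge2.\tag{2}$$

Every nonzero class of degree four can be written as $\xi=\ell+\delta x_j$ with $\ell\in V_{j-1}$ and $\delta\neq0$, and then

$$\xi^2=(\ell^2+\delta^2y_{j-1}^2)+2\delta\,\ell x_j.\tag{3}$$

*Step 1: The classes of degree four with square zero form the set $\mathbb Cx_1\cup\mathbb Cx_2$.*

If $\xi^2=0$, then (3) gives $\ell=0$ and $y_{j-1}^2=0$. By (2), $j\le2$. Conversely, $x_1^2=0$ and $x_2^2=t_1^2x_1^2=0$.

*Step 2: For $2\le k<m$, the classes of degree four with square in $V_k^2$ form the set $V_k\cup\mathbb Cx_{k+1}$.*

Suppose that $\xi^2\in V_k^2$ and $j>k$. Then (3) gives $\ell=0$ and $y_{j-1}^2\in V_k^2$. By (2), $j=k+1$. Conversely, $x_{k+1}^2=y_k^2\in V_k^2$.

*Step 3: Comparison of the parameters.*

Let $\varphi:A(t)\otimes\mathbb C\to A(t')\otimes\mathbb C$ be an isomorphism, and mark objects in the target by a prime. By step 1, $\varphi(V_2)=V_2'$. By step 2 and induction,

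$$\varphi(V_k)=V_k'\quad(k\ge2),\qquad\varphi(x_k)=\lambda_kx_k'\quad(k\ge3),$$

with $\lambda_k\ne0$. Fix $k$ with $3\le k\le m-1$. From $x_k^2=y_{k-1}^2$ we obtain

$$\varphi(y_{k-1})^2=\lambda_k^2\,(y_{k-1}')^2,\tag{4}$$

and this class is nonzero by (2). Now apply $\varphi$ to $x_{k+1}^2=y_k^2$ and expand both sides by (1). Comparing components in $(V'_{k-1})^2\oplus V'_{k-1}x'_k$ and using (4), we get

$$\lambda_{k+1}^2\,(1+t_k'^2)=\lambda_k^2\,(1+t_k^2),\qquad\lambda_{k+1}^2\,t_k'\,y_{k-1}'=\lambda_k\,t_k\,\varphi(y_{k-1}).$$

Squaring the second equation and using (4) again yields $\lambda_{k+1}^4t_k'^2=\lambda_k^4t_k^2$. Together with the first equation, this shows that

$$\left(\frac{t_k}{1+t_k^2}\right)^2=\left(\frac{t_k'}{1+t_k'^2}\right)^2.$$

The function $s\mapsto s/(1+s^2)$ is positive and strictly increasing on $(0,1)$. Hence $t_k=t_k'$. ∎

**Proof of Theorem A.** Take $p_1=p_2=5$, and let $p_3,\dots,p_{m-1}$ range independently over $\{5,9,13,\dots\}$. Since $t_k$ determines $p_k$, the first assertion follows from Propositions 3.1 and 3.2.

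The cases $m=4$ and $m=5$ give dimensions 16 and 20. For the other dimensions $n\ge19$, take $B_4\times S^{n-16}$. The sphere has dimension at least three and different from four, so the subring generated in degree four is still $A(t)$. The product is 2-connected, and it is 3-connected if $n>19$. ∎

## 4 Prescribing polynomial relations

We first show that a bounded number of admissible slopes suffices to prescribe finitely many power sums. The use of iterated differences for this purpose is classical, cf. [Wr].

**Lemma 4.1** *For every $L\ge2$ there are integers $K\ge L-1$ and $C\ge1$ with the following property. For all $c_1,\dots,c_{L-1}\in C\mathbb Z$ there are admissible integers $p_1,\dots,p_K,\bar p_1,\dots,\bar p_K$ such that*

$$\sum_{h=1}^K\big(p_h^{2i}-\bar p_h^{\,2i}\big)=c_i\qquad\text{for }1\le i<L.$$

**Proof.** Let $F_i(n):=(4n+1)^{2i}$, and let $\Delta$ be the forward difference operator in $n$. Put

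$$G_{ij}(n):=(\Delta^{2j-1}F_i)(n)-(\Delta^{2j-1}F_i)(0).$$

Expanding $\Delta^{2j-1}$ by the binomial formula writes $G_{ij}(n)$ as a signed sum of $2i$-th powers of admissible integers. There are $2^{2j-1}$ terms of each sign, and the integers and signs depend on $j$ and $n$, but not on $i$.

Each $G_{ij}$ is a polynomial without constant term. Counting degrees gives

$$G_{ij}=0\quad\text{for }i<j,\qquad G_{jj}(n)=(2j)!\,4^{2j}\,n.$$

The system $\sum_{j<L}G_{ij}(n_j)=c_i$, for $1\le i<L$, is therefore triangular. Its solution $n_1,\dots,n_{L-1}$ is given by polynomials in $c_1,\dots,c_{L-1}$ with rational coefficients and without constant terms. Let $C$ be a common denominator of these coefficients. Then the $n_j$ are integers whenever all $c_i$ lie in $C\mathbb Z$. The assertion follows with $K:=\sum_{j<L}2^{2j-1}$. ∎

We shall use two standard facts from rational homotopy theory (see [FHT]; for the second, also [Es] and section 7 of [BK]).

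(a) Suppose that the cohomology of a simply connected space is a polynomial ring on finitely many even generators modulo a regular sequence. Then the Koszul complex of that sequence is a Sullivan model of the space.

(b) Let $G$ be a compact connected Lie group, and let $\sigma_1,\dots,\sigma_l$ be polynomial generators of $H^*(BG)$. Consider a principal $G\times G$-bundle over a simply connected closed manifold $B$, and the associated bundle with fiber $G$ for the action $(g_1,g_2)\cdot g=g_1gg_2^{-1}$. A Sullivan model of its total space is obtained from one of $B$ by adjoining odd generators $e_1,\dots,e_l$. Here $de_j$ may be any cocycle representing the difference of the two characteristic classes defined by $\sigma_j$.

For $G=Sp(l)$ we take $\sigma_j$ to be the class which restricts to $z_1^j+\dots+z_l^j$ on the diagonal subgroup $(S^3)^l$.

**Proof of Theorem B.** We proceed in several steps. Polynomial degrees are counted so that classes in $H^4$ have degree one.

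*Step 1: Choices which do not depend on $f$.*

Let $D:=\max d_i$ and $L:=mD+1$. The forms of degree $D$ in the ideal $(f)$ have no common zero except the origin. Hence there is a regular sequence of length $m$ among them, and the quotient by such a sequence vanishes in degrees greater than $m(D-1)$. Therefore

$$(f)\text{ contains all forms of degree at least }L.\tag{5}$$

In characteristic zero, the forms of degree $d$ are spanned by $d$-th powers of linear forms. Choose rational linear forms $\ell_1,\dots,\ell_N$, with $\ell_a=x_a$ for $a\le m$, whose $d$-th powers span the forms of degree $d$ for every $d\le D$. Let $K$ and $C$ be as in Lemma 4.1, and put $s:=2N-m+r$.

*Step 2: Rewriting the relations.*

Write $f_i=\sum_ac_{ia}\ell_a^{d_i}$. In $S:=\mathbb Q[u_1,v_1,\dots,u_N,v_N]$, consider the $s$ polynomials

$$v_a\quad(1\le a\le N),\qquad u_a-\ell_a(u_1,\dots,u_m)\quad(m<a\le N),\qquad\sum_ac_{ia}u_a^{d_i}\quad(1\le i\le r).$$

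Multiply each by a positive integer so that all coefficients lie in $C\mathbb Z$, and call the results $g_1,\dots,g_s$. They have the form

$$g_\rho=\sum_{a=1}^N\big(b_{\rho a}u_a^{\delta_\rho}+b'_{\rho a}v_a^{\delta_\rho}\big),\qquad b_{\rho a},\,b'_{\rho a}\in C\mathbb Z,\tag{6}$$

where the degrees $\delta_\rho<L$ do not depend on $f$. Let $I\subset S$ be the ideal they generate. Then $S/I\cong\mathbb Q[x_1,\dots,x_m]/(f)$. By (5), $I$ contains all forms of degree at least $L$. It also contains all products $u_av_a$.

*Step 3: The manifold.*

For each pair $(\rho,a)$, Lemma 4.1 provides admissible integers $p_{\rho ah},\bar p_{\rho ah},q_{\rho ah},\bar q_{\rho ah}$, where $1\le h\le K$, such that for $1\le j<L$

$$\Big(\sum_h\big(p_{\rho ah}^{2j}-\bar p_{\rho ah}^{\,2j}\big),\ \sum_h\big(q_{\rho ah}^{2j}-\bar q_{\rho ah}^{\,2j}\big)\Big)=\begin{cases}(b_{\rho a},b'_{\rho a})&\text{if }j=\delta_\rho,\\(0,0)&\text{otherwise.}\end{cases}\tag{7}$$

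For each $a$, apply Proposition 2.3 to the Hopf bundle $S^{4L-1}\to\mathbb{HP}^{L-1}$. Use $R=2sK$, and let the entries of $(\mathbf p,\mathbf q)$ be the pairs $(p_{\rho ah},q_{\rho ah})$ and $(\bar p_{\rho ah},\bar q_{\rho ah})$. Let $E\to B$ be the product of the $N$ resulting bundles.

This is a nonnegatively curved principal bundle with group $H:=(S^3)^{2sNK}$. Its base is 3-connected, with

$$H^*(B)=S\big/\big(u_av_a,\ (u_a+v_a)^L:\ 1\le a\le N\big).$$

Let $G:=Sp(NK)$, equipped with a biinvariant metric. The group $H$ acts isometrically on $G^s$ as follows. The $NK$ factors of $H$ belonging to the unbarred pairs with first index $\rho$ act on the $\rho$-th copy of $G$ from the left, as diagonal matrices. The $NK$ factors belonging to the barred pairs with first index $\rho$ act on it in the same way from the right. Put

$$M:=(E\times G^s)/H.$$

The action is free because it is free on $E$. So $M$ is a closed manifold of nonnegative sectional curvature. It is a $G^s$-bundle over $B$, and hence 2-connected.

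*Step 4: A Sullivan model of $M$.*

By (a), a model of $B$ is $S\otimes\Lambda(\omega_a,\omega'_a)$, with $d\omega_a=u_av_a$ and $d\omega_a'=(u_a+v_a)^L$. By (b), a model of $M$ is obtained by adjoining generators $e_{\rho j}$ of cohomological degree $4j-1$, for $1\le\rho\le s$ and $1\le j\le NK$.

In $H^*(B)$ we have $(p^2u_a+q^2v_a)^j=p^{2j}u_a^j+q^{2j}v_a^j$. By Proposition 2.3 we may therefore take

$$de_{\rho j}=\sum_{a,h}\Big(\big(p_{\rho ah}^{2j}-\bar p_{\rho ah}^{\,2j}\big)u_a^j+\big(q_{\rho ah}^{2j}-\bar q_{\rho ah}^{\,2j}\big)v_a^j\Big).$$

By (6) and (7), this equals $g_\rho$ for $j=\delta_\rho$, and it vanishes for all other $j<L$. For $j\ge L$ it lies in $I$, by step 2. Since $\delta_\rho\le L-1\le NK$, the generator $e_\rho:=e_{\rho\delta_\rho}$ exists.

*Step 5: Splitting off the spheres.*

Let $e$ be an odd generator other than $e_1,\dots,e_s$. By steps 2 and 4, $de\in I$, say $de=\sum_\rho h_\rho g_\rho$ with homogeneous $h_\rho\in S$. Replace $e$ by the cocycle $e-\sum_\rho h_\rho e_\rho$. Doing this for all such $e$, we identify the model of $M$ with

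$$\big(S\otimes\Lambda(e_1,\dots,e_s),\ de_\rho=g_\rho\big)\otimes(\Lambda W,0).$$

Here $W$ is concentrated in odd degrees at least three, and as a graded vector space it does not depend on $f$. So $(\Lambda W,0)$ is the model of a fixed product $Y$ of odd spheres.

Finally, the $2N-m$ linear polynomials among the $g_\rho$, together with $u_1,\dots,u_m$, are coordinates on $S$. These linear polynomials and the corresponding $e_\rho$ generate a contractible Sullivan subalgebra. Dividing by the ideal they generate is a quasi-isomorphism. After rescaling the remaining $e_\rho$, the quotient of the first factor is the minimal model of $Z_f$. Hence $M$ has the rational homotopy type of $Z_f\times Y$. ∎

## 5 Biquotients and torus quotients

The finiteness theorem of [To2] is stated for 2-connected biquotients. Since we compare rational homotopy types, we have to allow a finite second homotopy group. Totaro's argument covers this case, and we recall what is needed from it.

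**Theorem 5.1** ([To2], Lemma 3.3 and section 4) *Every simply connected biquotient can be written as $G/H$, where $G$ is compact and simply connected, $H$ is compact and connected and acts freely on $G$ through a homomorphism $H\to(G\times G)/Z(G)$, and $H$ is not transitive on any simple factor of $G$. For such a presentation, the rational homotopy groups of $G/H$ determine $G$ up to finitely many possibilities.*

**Corollary 5.2** *There are only finitely many diffeomorphism types of simply connected biquotients with $b_2=0$ and given rational homotopy groups.*

**Proof.** By Theorem 5.1, we may fix $G$. Since $G$ is simply connected, $\pi_1(H)\cong\pi_2(G/H)$, and this group is finite. So $H$ is semisimple. As $\dim H\le\dim G$, there are only finitely many possibilities for $H$.

A compact connected semisimple group has only finitely many conjugacy classes of homomorphisms to a given compact Lie group. Conjugate homomorphisms to $(G\times G)/Z(G)$ have diffeomorphic quotients, and the assertion follows. ∎

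**Proof of Theorem C.** By Proposition 3.1, $H^*(B_m)$ is a finite-dimensional quotient of a polynomial ring in $m$ variables by $m$ quadrics. These therefore form a regular sequence. By fact (a) of section 4, the rational homotopy groups of $B_m$ have rank $m$ in degrees 4 and 7 and vanish otherwise, whatever the slopes. Since the members of our family have pairwise distinct rational homotopy types, the first assertion follows from Corollary 5.2.

For the second assertion, let a torus $T$ act freely on $E$, and suppose that $H^*(E/T)\cong H^*(B_m)$. Then $H^1(E/T)=H^2(E/T)=0$. The spectral sequence of $T\to E\to E/T$ therefore collapses, and $H^*(E)\cong H^*(B_m)\otimes\Lambda H^1(T)$ as algebras. It follows that

$$H^*(B_m)\cong H^*(E)\big/\big(H^1(E)\big).$$

The right hand side depends only on $E$. By Proposition 3.2, it is the cohomology ring of at most one member of the family. ∎

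## References

[BK] I. Belegradek, V. Kapovitch, *Obstructions to nonnegative curvature and rational homotopy theory*, J. Amer. Math. Soc. 16 (2003), 259–284.

[De] A. Dessai, *Nonnegative curvature, low cohomogeneity and complex cohomology*, arXiv:1503.08290.

[Es] J.-H. Eschenburg, *Cohomology of biquotients*, Manuscripta Math. 75 (1992), 151–166.

[FR] F. Fang, X. Rong, *Curvature, diameter, homotopy groups, and cohomology rings*, Duke Math. J. 107 (2001), 135–158.

[FHT] Y. Félix, S. Halperin, J.-C. Thomas, *Rational Homotopy Theory*, Graduate Texts in Mathematics 205, Springer, 2001.

[FY] K. Fukaya, T. Yamaguchi, *The fundamental groups of almost nonnegatively curved manifolds*, Ann. of Math. 136 (1992), 253–333.

[GQT] J. Ge, C. Qian, W. Tuschmann, *Invariant metrics of positive sectional curvature on the families of cohomogeneity one manifolds $P_k$ and $Q_k$*, arXiv:2612.33221.

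[GKS] S. Goette, M. Kerin, K. Shankar, *Highly connected 7-manifolds and non-negative sectional curvature*, Ann. of Math. 191 (2020), 829–892.

[Gr] M. Gromov, *Curvature, diameter and Betti numbers*, Comment. Math. Helv. 56 (1981), 179–195.

[Gro] K. Grove, *Critical point theory for distance functions*, Proc. Sympos. Pure Math. 54, Part 3 (1993), 357–385.

[GZ] K. Grove, W. Ziller, *Curvature and symmetry of Milnor spheres*, Ann. of Math. 152 (2000), 331–367.

[He] M. Herrmann, *Homogeneous spaces, curvature and cohomology*, arXiv:1411.1960.

[PT] A. Petrunin, W. Tuschmann, *Diffeomorphism finiteness, positive pinching, and second homotopy*, Geom. Funct. Anal. 9 (1999), 736–774.

[To1] B. Totaro, *Curvature, diameter, and quotient manifolds*, Math. Res. Lett. 10 (2003), 191–203.

[To2] B. Totaro, *Cheeger manifolds and the classification of biquotients*, J. Differential Geom. 61 (2002), 397–451.

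[Wr] E. M. Wright, *An easier Waring's problem*, J. London Math. Soc. 9 (1934), 267–272.
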